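# From antiferromagnets to ferromagnets: the three-loop low-temperature series at arbitrary spontaneous magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature series of ferromagnets and antiferromagnets have so far been derived from two different effective Lagrangians. We evaluate the partition function to three loops for a Lagrangian that contains both. The result holds for any ratio of the temperature to the magnon gap generated by the spontaneous magnetization. It includes parallel magnetic and staggered fields and the lattice corrections of a cubic crystal. The known $T^6\ln T$ term of the antiferromagnet and the $T^{9/2}$ term of the ferromagnet are its two limits. Between them it gives the three-loop thermodynamics of nearly compensated ferrimagnets. Their magnetization obeys a new series above the gap. Below the gap, Dyson's $T^4$ coefficient is fixed by the leading-order Lagrangian and has the reversed sign, and we find its logarithmic correction.

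---

In an isotropic magnet with collinear order, the spin rotation group O(3) is broken to O(2), and the magnons control the thermodynamics at low temperature. Leutwyler's effective Lagrangians [1] turn this fact into a systematic expansion, which Hofmann [2] used to compare two series. In an antiferromagnet the spontaneous magnetization $\Sigma$ vanishes. If the Lagrangian is taken to be Lorentz invariant, three loops give the staggered magnetization [2,3]

$$
\frac{\Sigma_s(T)}{\Sigma_s}=1-\frac{T^2}{12F^2}-\frac{T^6}{864F^6}\ln\frac{T_\Sigma}{T}+\dots \tag{1}
$$

For a ferromagnet one finds instead

$$
\frac{\Sigma(T)}{\Sigma}=1-\alpha_0T^{3/2}-\alpha_1T^{5/2}-\alpha_2T^{7/2}-\alpha_3T^4-\alpha_4T^{9/2}+\dots \tag{2}
$$

The terms through $T^4$ go back to Dyson [4]. The three-loop part of $\alpha_4$, announced in [2], was later evaluated numerically [5]. The first two corrections have recently been proved for the Heisenberg model [6].

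These series are the two ends of one problem. A magnet with a small nonzero $\Sigma$ behaves as a ferromagnet below a gap proportional to $\Sigma$, and as an antiferromagnet above it. This crossover is known for free magnons [7]. The interaction in ferrimagnets has been treated in first-order spin-wave theory [8] and, in the effective theory, at tree level [9]. For $\Sigma=0$ in magnetic and staggered fields, the effective calculation has reached two loops [10]. Below we solve the general problem to three loops, which to our knowledge has not been done before.

We set $\hbar$, $k_B$ and the spin-wave velocity to one, and absorb the magnetic moment in the fields. With a magnetic field $H$ and a staggered field $h$ along the third axis, the leading Lagrangian for the unit vector $U^i$ is [1,9]

$$
\mathcal L_2=\Sigma\,\frac{\partial_0U^1U^2-\partial_0U^2U^1}{1+U^3}+(\Sigma H+\Sigma_sh)U^3+\tfrac12F^2\big(D_0U^iD_0U^i-\partial_rU^i\partial_rU^i\big), \tag{3}
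$$

where $D_0U^i=\partial_0U^i+H\epsilon_{i3k}U^k$. The two magnon branches have the energies

$$
\omega_\pm=\sqrt{\vec k^2+\mathcal M^2}\mp(m-H)+O(p^3),\qquad
m=\frac{\Sigma}{2F^2},\quad M^2=\frac{\Sigma_sh}{F^2},\quad \mathcal M^2=m^2+M^2 . \tag{4}
$$

We count $m,M,H,T$ and derivatives as quantities of order $p$. Their ratios are arbitrary, subject to the stability condition $|m-H|<\mathcal M$. Error terms are quoted up to logarithms.

The higher-order Lagrangian is the most general one allowed by spin rotations, time reversal and the full cubic group. We also assume that the two sublattices become equivalent as $\Sigma\to0$, which means invariance under $(U,m,h)\to(-U,-m,-h)$. Only the even orders $\mathcal L_4,\mathcal L_6,\dots$ then occur. An example is a bipartite Heisenberg magnet with spins $S_A-S_B\ll S_A+S_B$.

From now on $\omega_\pm(\vec k)$ denote the *exact* magnon energies at zero temperature. We attach to each magnon a four-vector $k=(\nu,\vec k)$ with $\nu_\pm=\pm\omega_\pm-H$, and use the Minkowski product, $k^2=\nu^2-\vec k^2$. With $n(\omega)=1/(e^{\omega/T}-1)$, define

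$$
\langle f\rangle=\sum_\pm\int\!\frac{d^3k}{(2\pi)^3}\,\frac{n(\omega_\pm)}{\omega_++\omega_-}\,f(\nu_\pm,\vec k),\qquad I_j=\langle\nu^j\rangle . \tag{5}
$$

For a function of several momenta, the bracket acts on each of them. Let $w=k_1\cdot k_2$, $t=(k_1-k_2)^2$ and $s=4\mathcal M^2-t$. Our main result is the free energy density

$$
\boxed{\;z=z_{\rm vac}+z_{\rm free}+\frac{I_1^2}{F^2}+\frac1{F^4}\bigg\{\langle\mathcal A\rangle+{\rm PV}\Big\langle\frac{w^2}{(k_1-k_3)\cdot(k_2-k_3)}\Big\rangle-I_1^2\,(I_0+\partial_mI_1)+C\bigg\}+O(p^{10}).\;} \tag{6}
$$

Here $z_{\rm vac}$ is independent of $T$, $z_{\rm free}$ is the ideal Bose gas with energies $\omega_\pm$, and PV is the principal value. Inside the curly bracket the leading-order energies suffice. The two-magnon term is

$$
\mathcal A=-(3m^2+M^2)\,w\,B(0)-w^2B(s)-\tfrac12(w-M^2)^2B(t)-\tfrac12(w^2-k_1^2k_2^2)\,\tilde B(t), \tag{7}
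$$

$$
\{B(x),\tilde B(x)\}=-\frac1{16\pi^2}\int_0^1\!dy\,\{1,(1-2y)^2\}\,\ln\frac{|\mathcal M^2-y(1-y)x|}{\Lambda^2}. \tag{8}
$$

Apart from fixing $\omega_\pm$ and $z_{\rm vac}$, the higher-order couplings enter only through

$$
C=c_1I_2^2+c_2I_1I_3+c_3mI_1I_2+(c_4m^2+c_5M^2)I_1^2+M^2I_0\,(c_6I_2+c_7mI_1+c_8M^2I_0). \tag{9}
$$

The $c_i$ are combinations of the couplings in $\mathcal L_4$, renormalized at the scale $\Lambda$. They do not depend on $T$, $m$ or the fields.

To derive (6), we use the Dyson–Maleev variables, whose use in sigma models is described in [11]:

$$
U^3=1-\frac{\bar\phi\phi}{F^2},\qquad U^1-iU^2=\frac{\sqrt2}{F}\bar\phi,\qquad U^1+iU^2=\frac{\sqrt2}{F}\phi\Big(1-\frac{\bar\phi\phi}{2F^2}\Big). \tag{10}
$$

They follow from the Holstein–Primakoff field $a$ by setting $\phi=a/r$ and $\bar\phi=\bar a\,r$, with $r^2=1-\bar aa/2F^2$. This local substitution has unit Jacobian and leaves the perturbation series of $z$ unchanged. The first term of (3) becomes quadratic, up to a total derivative, and

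$$
F^2dU^idU^i=2\,d\bar\phi\,d\phi+\bar\phi^2(d\phi)^2/F^2 .
$$

Up to a constant, the Euclidean Lagrangian is therefore exactly

$$
\bar\phi K\phi+\frac{1}{2F^2}\,\bar\phi^2D_\mu\phi D_\mu\phi,\qquad K(k)=M^2-k^2-2m\nu=\mathcal M^2-(k+mu)^2 . \tag{11}
$$

Here $u=(1,\vec0)$, and $\nu$ is the eigenvalue of $-D_\tau=-\partial_\tau-H$. There is a single vertex, $2k_1\cdot k_2/F^2$, where $k_1,k_2$ are the incoming momenta. We write $G=1/K$ and use dimensional regularization.

The shift $\phi\to\phi+\theta$ acts on $U^i$ as a complex rotation. It leaves $U^1-iU^2$ fixed and changes $U^3$ linearly in $\theta$. Since $H$ enters only through $D_\tau$, this gives a *shift rule*: a higher-order term proportional to $h^j$ contains at most $j$ factors of $\phi$ without a derivative.

Each loop costs two powers of $p$. Through order $p^8$ we thus need four graphs:

- the one-loop graph;
- the figure-eight, with a vertex from $\mathcal L_2$ or $\mathcal L_4$;
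- the chain of three loops, with two vertices from $\mathcal L_2$;
- the cateye, with two vertices from $\mathcal L_2$.

We normal order the vertices with respect to the vacuum, and collect all quadratic terms in a kernel $K_*$. Let $\Delta$ be the vacuum integral of $G$. The vacuum integral of $\nu G$ is $-m\Delta$, so normal ordering the vertex in (11) merely replaces $m$ by $m(1+\Delta/F^2)$ at first order.

At each order $K_*$ is a polynomial in $k$. Polynomial division gives $K_*=(\nu_+-\nu)(\nu-\nu_-)/Z(k)$, where $Z=1+O(p^2)$ is again a polynomial order by order. Polynomials have vanishing sum-integrals. The one-loop graph therefore yields $z_{\rm free}$, except for a two-loop shift of the energies that the cateye will supply.

The figure-eight with the leading vertex equals $\langle Z(k_1)Z(k_2)\,w\rangle/F^2=\langle\nu Z\rangle^2/F^2$, since the spatial part of $w$ averages to zero. Setting $Z=1$ gives $I_1^2/F^2$. The remainder, and the figure-eight with a vertex from $\mathcal L_4$, are averages of polynomials of degree four in $k_1,k_2,m,M$.

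In these averages the measure may be taken isotropic, and $\vec k^2=\nu^2+2m\nu-M^2$. They thus reduce to products $I_iI_j$. By the shift rule, every factor $I_0$ comes with a factor $M^2$. Equation (9) lists all such products of degree four. This accounts for every Lorentz-violating and cubic coupling.

In the chain, each outer loop inserts the self-energy $2\nu I_1/F^2$ into the middle one. Using $\partial_mG=2\nu G^2$ and $\partial\Delta/\partial\mathcal M^2=-B(0)$, we obtain

$$
z_{\rm chain}=-\frac{I_1^2}{F^4}\,\partial_m(I_1-m\Delta)=\frac{I_1^2}{F^4}\big[\Delta-2m^2B(0)-\partial_mI_1\big]. \tag{12}
$$

Until we renormalize, $B$ and $\tilde B$ are understood to include their poles.

The cateye is

$$
z_{\rm cat}=-\frac1{2F^4}\sum\!\!\!\!\!\!\int\,(k_1\cdot k_2)(k_3\cdot k_4)\,G_1G_2G_3G_4,\qquad k_4=k_1+k_2-k_3 . \tag{13}
$$

We sort it by the number of Bose factors, following [12]. Each propagator carries one derivative, so there are no contact terms in Euclidean time. The time integral gives a single energy denominator $\nu_1+\nu_2-\nu_3-\nu_4$ and the numerator

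$$
N_3N_4(1+N_1+N_2)-N_1N_2(1+N_3+N_4),\qquad N_i=n(\nu_i+H).
$$

The numerator vanishes with the denominator, so principal values may be taken term by term. Now use $n(-\omega)=-1-n(\omega)$ and collect powers of $n$. The result is a sum over the ways of replacing up to three lines by the average (5), with the real part of the vacuum expression kept for the other lines.

The term without Bose factors belongs to $z_{\rm vac}$. The term with one is the average of the on-shell two-loop self-energy, which completes the energies in $z_{\rm free}$. For the other terms we need the identity

$$
k\cdot k'=W(k+k')+\tfrac12K(k)+\tfrac12K(k'),\qquad W(q)=\tfrac12q^2+m\,u\cdot q-M^2 . \tag{14}
$$

Three thermal lines can be chosen in four equivalent ways. With $k_1,k_2,k_3$ on shell, we have $k_3\cdot k_4=w+\frac12K(k_4)$ and $K(k_4)=-2(k_1-k_3)\cdot(k_2-k_3)$. Since $\langle w\rangle=I_1^2$, this gives the principal value in (6) together with the term $-I_0I_1^2$.

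Two thermal lines may be both incoming or both outgoing. By (14), each of these two choices gives $w[wB(s)+\Delta]$. In the four remaining choices we rename the thermal momenta $k_1,k_2$. Each choice gives the vacuum integral

$$
X=\int(k_1\cdot\ell)\,(k_2\cdot\ell')\,G(\ell)G(\ell'),\qquad \ell,\ell'=L\mp\tfrac12Q-mu,\qquad Q=k_1-k_2 .
$$

The product $GG'$ is even in $L$ and integrates to $B(t)$. The tensor integral is the vacuum polarization of a charged scalar,

$$
\int L^\mu L^\nu GG'=-\tfrac12\Delta\,\eta^{\mu\nu}-\tfrac14(t\,\eta^{\mu\nu}-Q^\mu Q^\nu)\,\tilde B(t).
$$

On shell we have

$$
k_1\cdot(\tfrac12Q+mu)=k_2\cdot(-\tfrac12Q+mu)=\tfrac12(M^2-w),\qquad tw-(k_1\cdot Q)(k_2\cdot Q)=k_1^2k_2^2-w^2 .
$$

Hence

$$
X=-\tfrac12w\Delta+\tfrac14(w-M^2)^2B(t)+\tfrac14(w^2-k_1^2k_2^2)\,\tilde B(t). \tag{15}
$$

The two-line part of (13) is $-\langle w^2B(s)+w\Delta+2X\rangle/F^4$, in which $\Delta$ cancels. Now add (12) and use $\Delta=-\mathcal M^2[B(0)+1/16\pi^2]$. This produces (7) and the term $-I_1^2\partial_mI_1$, up to a shift of $c_4$ and $c_5$.

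It remains to renormalize. The pole of $\tilde B$ is one third of that of $B$, so the poles in $\langle\mathcal A\rangle$ multiply

$$
\begin{aligned}
\mathcal R&=\big\langle\tfrac53w^2+3m^2w+\tfrac12M^4-\tfrac16k_1^2k_2^2\big\rangle\\
&=\tfrac53I_2^2+\tfrac54P^2+3m^2I_1^2+\tfrac12M^4I_0^2-\tfrac16(M^2I_0-2mI_1)^2 .
\end{aligned} \tag{16}
$$

Here $P=\frac23(I_2+2mI_1-M^2I_0)$ is the leading-order pressure. This expression has the form (9), and the poles are absorbed in the $c_i$. That completes the derivation of (6). It also shows that the three-loop logarithm is $-\mathcal R\ln\Lambda/8\pi^2F^4$, with a coefficient fixed by (3) alone.

The dependence of $\mathcal R$ on $m$ can be checked without these graphs. Put $h=0$. Completing the square in $D_\tau$ turns the fluctuation operator around a classical field into that of the antiferromagnet, plus a mass term $m^2$. The heat-kernel formula [13] then gives the Euclidean one-loop logarithm

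$$
\frac{\ln\Lambda}{8\pi^2}\Big[\tfrac1{12}(D_\mu U\cdot D_\mu U)^2-\tfrac13(D_\mu U\cdot D_\nu U)^2+\tfrac12m^2D_\mu U\cdot D_\mu U\Big].
$$

The first two operators average to $4\langle w^2+k_1^2k_2^2\rangle/F^4$ and $\langle6w^2+2k_1^2k_2^2\rangle/F^4$. The third renormalizes $F^2$ in the term $I_1^2/F^2$. Together they give $\mathcal R=\langle\frac53w^2+\frac13k_1^2k_2^2+m^2w\rangle$. This agrees with (16), because $\langle k_1^2k_2^2\rangle=4m^2\langle w\rangle$ at $M=0$.

We now pass to the order parameters. They are $\Sigma(T)=-\partial_Hz$ at $h=0$, $H\to0^+$, and $\Sigma_s(T)=-\partial_hz$ at $H=0$, $h\to0^+$. To see that these limits exist, return to the Matsubara sums. Only static lines can become singular. They have $\nu=-H$ and $K=\vec k^2+\kappa^2$, with $\kappa^2=M^2+2mH-H^2$.

A field derivative at worst squares one propagator, while every line in (13) carries its own momentum in the numerator. The regions with one, two or four soft lines therefore scale with the powers 0, 2 and 3 of the soft momentum. In the marginal case, the leading term is odd in $\vec k$ and drops out. The other graphs are products of one-loop sums. Their leading singular parts are proportional to $\kappa^3$, $H\kappa$, $M^2\kappa$ or $H^2/\kappa$, whose first derivatives vanish in the stated limits.

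The three-loop order parameters are thus the derivatives of (6), for every value of $m/T$. Their leading interaction terms are

$$
\delta\Sigma=-\frac{2}{F^2}I_1\,\partial_HI_1,\qquad \delta\Sigma_s=-\frac{2\Sigma_s}{F^4}I_1\,\partial_{M^2}I_1 . \tag{17}
$$

Put $\omega'=\omega+2m$. At leading order and in zero field,

$$
\begin{aligned}
I_1&=\frac1{4\pi^2}\int_0^\infty\!d\omega\,\sqrt{\omega\omega'}\,\big[\omega n(\omega)-\omega'n(\omega')\big],\\
\partial_{M^2}I_1&=-\frac1{8\pi^2}\int_0^\infty\!\frac{d\omega}{\sqrt{\omega\omega'}}\,\big[\omega n(\omega)-\omega'n(\omega')\big],\\
\partial_HI_1&=\frac1{4\pi^2}\int_0^\infty\!d\omega\,\sqrt{\omega\omega'}\,\big[\omega\,\partial_\omega n(\omega)+\omega'\,\partial_\omega n(\omega')\big].
\end{aligned} \tag{18}
$$

Both $n$ and $\omega n$ are decreasing. Hence the two-loop interaction *raises* both order parameters for all $m,T>0$.

The single term $I_1^2/F^2$ also explains the two familiar cancellations. For $m=0$ the branches cancel in $I_1$, which removes $T^4$ from (1). For $T\ll m$ the weight $\nu$ suppresses $I_1$ by a power of $T$, which removes $T^3$ from (2).

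Consider first the antiferromagnetic side, $m\ll T$. At $H=0$ the static lines do not depend on $m$, and the others are analytic for $|m|<\pi T$. Each order can therefore be expanded in $m/T$.

The vacuum loops in $\omega_\pm$ play no role at first order in $m$ or $M^2$. By the shift rule, a tadpole carries a factor $m\Delta$ or $\mathcal M^2\Delta$. By (14), the on-shell two-loop self-energy depends on the momentum only through a quadratic polynomial in $m\nu$, so on dimensional grounds it is at least quartic in $m$ and $M$. The only scale left is $T$, and the logarithm must read $-\mathcal R\ln(\Lambda/T)/8\pi^2F^4$.

The ideal-gas expansion [14] gives

$$
P=\frac{\pi^2T^4}{45}+\frac{T^2}{12}\,(m^2-4mH+2H^2-M^2)+\dots
$$

With $I_0=-\partial_{M^2}P$, $I_1=\frac12\partial_mP$ and $I_2=\frac32P-2mI_1+M^2I_0$, we find

$$
I_1=\frac{T^2}{12}(m-2H)+\dots,\qquad \mathcal R=\frac{\pi^4T^8}{405}-\frac{\pi^2T^6}{108}\,(M^2+4mH-4H^2)+\dots \tag{19}
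$$

Let the superscript "free" denote the contribution of $z_{\rm vac}+z_{\rm free}$. At $m=0$, the term in $M^2$ yields

$$
\Sigma_s(T)=\Sigma_s^{\rm free}(T)-\Sigma_s\,\frac{T^6}{864F^6}\ln\frac{T_\Sigma}{T}+O(T^8). \tag{20}
$$

We recover the logarithm of (1), now without assuming Lorentz invariance. The lattice changes only the scale $T_\Sigma$ and the free part. For $\omega^2=\vec k^2+\xi_1|\vec k|^4+M^2(1+\xi_2\vec k^2)+\dots$, with $\xi_1$ averaged over directions, the free part is

$$
\frac{\Sigma_s^{\rm free}}{\Sigma_s}=1-\frac{T^2}{12F^2}-\Big(\xi_2-\frac52\xi_1\Big)\frac{\pi^2T^4}{30F^2}+\dots
$$

On a lattice, therefore, only the interaction part of the $T^4$ term vanishes.

The terms in $H^2$ give the parallel susceptibility $-\partial_H^2z$ of the antiferromagnet to three loops. The same infrared count applies, since at $m=H=0$ two derivatives square at most one static propagator. We obtain

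$$
\chi_\parallel(T)=\chi^{\rm free}_\parallel(T)-\frac{T^4}{18F^2}+\frac{T^6}{108F^4}\ln\frac{T_\chi}{T}+O(T^8),\qquad \chi_\parallel^{\rm free}=\frac{T^2}3+O(T^4). \tag{21}
$$

The terms in $mH$ give a third series alongside (1) and (2). It describes the spontaneous magnetization of a nearly compensated ferrimagnet above its gap. To first order in $m/T$,

$$
\frac{\Sigma(T)}{\Sigma}=\frac{\Sigma^{\rm free}(T)}{\Sigma}+\frac{T^4}{72F^4}-\frac{T^6}{432F^6}\ln\frac{T_m}{T}+O(T^8),\qquad \frac{\Sigma^{\rm free}}{\Sigma}=1-\frac{T^2}{6F^2}+O(T^4). \tag{22}
$$

In contrast to (1), the two-loop term survives. The scales $T_\chi$ and $T_m$ absorb the nonlogarithmic interaction terms of order $T^6$, which (6) determines.

On the ferromagnetic side, $T\ll m$ and $h=0$, the upper branch is exponentially suppressed. Let $\omega_g$ be its gap in zero field. The lower branch has $\nu=\gamma\vec k^2+\dots$, where $\gamma=F^2/\Sigma$ at leading order. Then $I_1=\varepsilon/\omega_g+\dots$, with

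$$
\varepsilon=\frac32\,T\Big(\frac{T}{4\pi\gamma}\Big)^{3/2}\sum_{a\ge1}\frac{e^{-aH/T}}{a^{5/2}} .
$$

Above threshold, the real function $B(s)$ is a power series in $s-4m^2$. The two-magnon terms therefore produce integer powers of $T$, beginning with $T^5$. At that order the logarithm is $\ln(\Lambda/m)$, and (16) reduces to $\mathcal R=\frac{41}9m^2I_1^2$.

The normal-ordering shift of $m$ gives $\omega_gF^2=\Sigma\,[1-m^2\ln(\Lambda/m)/8\pi^2F^2]$, up to nonlogarithmic terms of the same order. Eliminating $F^2$ from the leading term turns $\frac{41}9$ into $\frac{32}9$, and we find

$$
z_5=\frac{\varepsilon^2}{\Sigma\,\omega_g}\Big[1-\frac{4m^2}{9\pi^2F^2}\ln\frac{\Lambda_D}{m}+O(m^4)\Big]. \tag{23}
$$

The constants are absorbed in the scale $\Lambda_D$. Dyson's coefficient is therefore

$$
\alpha_3=-\frac{9\,\zeta(\frac32)\,\zeta(\frac52)}{2\,\Sigma^2\omega_g\,(4\pi\gamma)^3}\Big[1-\frac{4m^2}{9\pi^2F^2}\ln\frac{\Lambda_D}{m}+O(m^4)\Big]. \tag{24}
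$$

In the Heisenberg ferromagnet, $\alpha_3$ is positive and depends on the lattice. Near compensation it is negative, and it is determined by the magnetization and the magnon spectrum.

The leading term of (23) can be compared with first-order spin-wave theory, of the kind used in [8,15]. For exchange $J$ and coordination number $z_0$, the interaction energy per cell is

$$
-Jz_0\big(n_A+\delta\sqrt{S_A/S_B}\big)\big(n_B+\delta\sqrt{S_B/S_A}\big).
$$

Here $n_A$ and $n_B$ are the thermal boson numbers on the sublattices, and $\delta$ is the thermal pair amplitude on a bond. The linear equations of motion turn the two brackets into $\varepsilon S_A/(S_B\omega_g)$ and $-\varepsilon S_B/(S_A\omega_g)$, with $\omega_g=Jz_0(S_A-S_B)$. Since $\Sigma=S_A-S_B$ per cell, the energy is $\varepsilon^2/\Sigma\omega_g$, in agreement with (23).

The term $I_1^2(I_0+\partial_mI_1)$ starts at $T^{13/2}$, so the next contribution comes from the principal value. Expanding its three Bose factors gives

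$$
z_{11/2}=-\frac{T^{11/2}}{\Sigma^2(4\pi\gamma)^{9/2}}\sum_{a,b,c\ge1}Y_{abc}\,e^{-(a+b+c)H/T}, \tag{25}
$$

$$
Y_{abc}={\rm PV}\!\int\!\frac{d^9x}{\pi^{9/2}}\;e^{-a\vec x_1^2-b\vec x_2^2-c\vec x_3^2}\,\frac{(\vec x_1\cdot\vec x_2)^2}{(\vec x_1-\vec x_3)\cdot(\vec x_2-\vec x_3)} .
$$

Only $\Sigma$ and $\gamma$ remain. Indeed, in this limit (13) becomes the three-loop term of the pure ferromagnet, given in Eqs. (3.20)–(3.23) of [5].

The integral is elementary. Write ${\rm PV}(1/y)=2\,{\rm Re}\int_0^{i\infty}d\lambda\,e^{-2\lambda y}$. The Gaussian in the $\vec x_i$ then has the determinant $\mathcal D=f+2g\lambda-\sigma\lambda^2$, where $f=abc$, $g=ab$ and $\sigma=a+b+c$. It integrates to

$$
\frac{15\lambda^2(c+\lambda)^2}{4\mathcal D^{7/2}}+\frac{3(c+2\lambda)}{4\mathcal D^{5/2}}=\Big[\big(\tfrac c2\partial_g-\partial_\sigma\big)^2-\tfrac12(c\,\partial_f+\partial_g)\Big]\mathcal D^{-3/2}.
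$$

Since ${\rm Re}\int_0^{i\infty}\mathcal D^{-3/2}d\lambda=g/[(g^2+\sigma f)\sqrt f\,]$, we arrive at

$$
Y_{abc}=\frac1{(ab)^{3/2}c^{1/2}}\bigg[\frac1{2(a+c)(b+c)}+\frac{ab-c^2}{(a+c)^2(b+c)^2}\bigg]. \tag{26}
$$

The bound $(a+b+c)|Y_{abc}|\le\frac32(abc)^{-3/2}$ allows termwise differentiation at $H=0$. The interaction part of $\alpha_4$ is thus the absolutely convergent sum

$$
\alpha_4^{\rm int}=\frac1{\Sigma^3(4\pi\gamma)^{9/2}}\sum_{a,b,c\ge1}(a+b+c)\,Y_{abc}. \tag{27}
$$

Like the calculations in [2,3,5], ours is an asymptotic expansion within the effective theory, not a theorem about a lattice Hamiltonian. It does not add a fourth loop to (1) or (2). It removes the restriction to the two extreme regimes. The single formula (6) contains both series and carries their three-loop accuracy through the whole crossover, in parallel fields and on a cubic lattice.
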